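# A short proof of the maximal existence time theorem for the almost complex Chern–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of T. Zheng's theorem on the maximal existence time of the Chern–Ricci flow on a compact almost complex manifold. After the usual zero order bounds, one maximum principle controls both the gradient and the real Hessian of the potential. The third order terms cancel after a rank-one change of frame, so they never have to be estimated.

## 1. Introduction

Let $(M,J)$ be a compact almost complex manifold without boundary, of real dimension $2n$. Let $g$ be an almost Hermitian metric, with form $\omega_0=g(J\cdot,\cdot)$. Write $i\partial\bar\partial f=\frac12(dJdf)^{1,1}$, and let $\operatorname{Ric}^{1,1}(\omega)$ be the $(1,1)$ part of the Chern–Ricci form of $\omega$. Consider the flow

$$
\partial_t\omega=-\operatorname{Ric}^{1,1}(\omega),\qquad \omega(0)=\omega_0, \tag{1}
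$$

and put

$$
\alpha_t=\omega_0-t\operatorname{Ric}^{1,1}(\omega_0),\qquad
T=\sup\{t\ge0:\ \alpha_t+i\partial\bar\partial\phi>0\text{ for some }\phi\in C^\infty(M,\mathbb R)\}.
$$

**Theorem A** (Zheng [18, Theorem 1.1]). *The flow (1) has a unique maximal smooth solution, and its interval of existence is $[0,T)$.*

### Previous results

For Kähler metrics the theorem is due to Tian–Zhang [14], following Cao and Tsuji. For integrable $J$ it is due to Tosatti–Weinkove [15]. For general $J$, Chu–Tosatti–Weinkove [5] solved the elliptic Monge–Ampère equation, and Chu [3] treated the flow when $\operatorname{Ric}^{1,1}(\omega_0)$ is $i\partial\bar\partial$ of a function.

Zheng's proof is the only proof of Theorem A that I know. It follows [5], and first proves a gradient estimate. It then bounds the largest eigenvalue of the real Hessian, with a test function that also contains the gradient. This requires a perturbation that makes the eigenvalue simple, formulas for its first two derivatives, and an analysis of third order terms in three cases. The hardest case rests on the arguments of four further lemmas [5, Lemmas 5.5–5.8]. Chu–Huang–Zhang [4] later proved a real Hessian estimate for more general elliptic equations, with quadratic dependence on the gradient.

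### What is new

The new ingredient is Lemma 1, a pointwise inequality for the real Hessian that assumes no gradient bound. Applied to a test function with no gradient term, it shows that the potential $u$ satisfies

$$
\sup|\nabla^2u|\le C\,(1+\sup|\nabla u|)^{2-1/n}.
$$

The exponent is less than $2$, so Taylor's formula bounds both sides. The resulting proof of Theorem A has:

- no separate gradient estimate and no evolution equation for $|\nabla u|^2$;
- no perturbation or differentiation of eigenvalues;
- no estimates of third order terms and no case analysis.

It uses no estimate from [3], [5] or [18]. The only quoted results are two basic identities and classical parabolic theory, all stated in Section 2. Section 5, which is not needed for Theorem A, derives Zheng's convergence theorem from the same lemma.

### Borrowed ideas

The zero order bounds are those of [14, 15]. Estimating the real Hessian directly is an idea of Pliś [13], and the exponential weight is that of [5]. Prescribing the first derivatives of an extended null vector is Andrews' refinement [1] of Hamilton's tensor maximum principle.

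Second derivative estimates by complex changes of variables go back to Bedford–Taylor [2]. Related devices are Krylov's quasiderivatives [11] and the complex linear vector fields of Gao–Ma–Yu–Zhang [6]. Inequality (14) is familiar from gradient estimates such as [7]. Interpolation has recently replaced the gradient estimate for complex Hessian equations on Kähler manifolds [8, 17], with different second order arguments.

## 2. Notation and standard facts

Throughout, $\nabla$ is the Levi-Civita connection of the fixed metric $g$. Unmarked norms refer to $g$, and tensors are extended complex multilinearly. For a real $(1,1)$-form $\sigma$ and $Z,Y\in T^{1,0}M$, write $\sigma[Z,Y]=-i\sigma(Z,\bar Y)$. Thus $\omega_0[Z,Z]=|Z|^2$.

The first identity we need is the transformation law [16, (3.16)]

$$
\operatorname{Ric}^{1,1}(\omega)=\operatorname{Ric}^{1,1}(\omega_0)-i\partial\bar\partial\log\frac{\omega^n}{\omega_0^n}. \tag{2}
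$$

The second is $\partial\bar\partial f(Z,\bar Y)=Z\bar Yf-[Z,\bar Y]^{0,1}f$, where $[Z,\bar Y]$ is the Lie bracket [5, §2]. Equivalently,

$$
(i\partial\bar\partial f)[Z,Y]=\nabla^2f(Z,\bar Y)+df\big(b(Z,\bar Y)\big), \tag{3}
$$

where $b(Z,\bar Y)=\nabla_Z\bar Y-[Z,\bar Y]^{0,1}$ is a fixed smooth tensor. By (3), the vector $b(Z,\bar Z)$ is real, and $i\partial\bar\partial f\ge0$ at a local minimum of $f$.

Given $\omega>0$, choose a basis $Z_1,\dots,Z_n$ of $T^{1,0}_pM$ with $\omega[Z_j,Z_k]=\delta_{jk}$. Put $b_j=b(Z_j,\bar Z_j)$ and

$$
Lf=\operatorname{tr}_\omega i\partial\bar\partial f=\sum_j\big(\nabla^2f(Z_j,\bar Z_j)+df(b_j)\big),\qquad |\partial f|_\omega^2=\sum_j|Z_jf|^2,
$$

$$
\tau=\operatorname{tr}_\omega\omega_0=\sum_j|Z_j|^2,\qquad F=\log\frac{\omega^n}{\omega_0^n}.
$$

When $\omega=\chi+i\partial\bar\partial u$ for a smooth real $(1,1)$-form $\chi$, we also write

$$
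U=\nabla^2u,\qquad \rho=1+|\nabla u|.
$$

By (3), $0<\operatorname{tr}_{\omega_0}\omega=\frac12\operatorname{tr}_gU+O(\rho)$. Hence, at any point and for any $\mu\ge0$,

$$
U\le\mu g\quad\Longrightarrow\quad |U|\le C(\mu+\rho), \tag{4}
$$

where $C$ depends only on $(M,J,g)$ and $\sup|\chi|$.

Besides the maximum principle and the linear interior Schauder estimates, we use two classical results.

**Short time existence** (see [12]). A smooth scalar second order evolution equation on a closed manifold, strictly parabolic at its smooth initial datum, has a smooth solution for a short time.

**The Evans–Krylov estimate for Bellman equations** [9, 10]. Let $u$ be a smooth solution of $\dot u=\inf_a(\mathcal L_au+f_a)$ on a Euclidean cylinder $B_{2r}\times(s-4r^2,s]$. Assume that the linear second order operators $\mathcal L_a$ are uniformly elliptic, and that their coefficients and the $f_a$ are bounded in $C^2$, all uniformly in $a$. Then $u$ is bounded in $C^{2+\theta,1+\theta/2}(B_r\times(s-r^2,s])$. The exponent $\theta\in(0,1)$ and the bound depend only on these data, the dimension, $r$, and the suprema of $|u|,|Du|,|D^2u|,|\dot u|$.

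## 3. A pointwise inequality for the real Hessian

**Lemma 1.** *Let $\omega=\chi+i\partial\bar\partial u>0$. Let $\psi$ be a smooth function with $U\le e^\psi g$ near $p$, and suppose that a unit vector $\xi\in T_pM$ satisfies*

$$
\lambda:=U(\xi,\xi)=e^{\psi(p)}\ge\rho(p).
$$

*Then at $p$,*

$$
\frac{\nabla^2F(\xi,\xi)}{\lambda}-L\psi\le C_0\left(\tau+\sqrt\tau\,|\partial\psi|_\omega+\frac{\rho\,|\partial\psi|^2_\omega+|\nabla\psi|^2}{\lambda}\right), \tag{5}
$$

*where $C_0$ depends only on $(M,J,g)$ and an upper bound for $\|\chi\|_{C^2}$.*

**Proof.** All constants in this proof have the same dependence as $C_0$. By (4), $|U|\le C\lambda$ at $p$. By the Ricci identities, permuting the arguments of $\nabla^3u$ or $\nabla^4u$ changes these tensors by $O(|\nabla u|+|U|)$. So at $p$,

$$
\nabla^3u\text{ and }\nabla^4u\text{ are symmetric up to tensors of norm }O(\lambda). \tag{6}
$$

*The frame.* Put $\zeta=\frac12(\xi-iJ\xi)\in T^{1,0}_pM$, so that $g(\zeta,\xi)=|\zeta|^2=\frac12$. Let $\gamma(s)=\exp_p(s\xi)$. Let $P_s$ be parallel transport along $\gamma$ for the connection $\nabla-\frac12J(\nabla J)$, which preserves $g$ and $J$. Extend the basis $Z_j$ to $(1,0)$-vectors along $\gamma$ by

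$$
Z_j(s)=P_s\big(Z_j-s\,(Z_j\psi)\,\zeta\big), \tag{7}
$$

where $Z_j\psi$ is evaluated at $p$. Primes denote $\nabla$-derivatives along $\gamma$ at $s=0$. With $m_j=|Z_j|+|Z_j\psi|$, we have

$$
Z_j'=-(Z_j\psi)\zeta+O(|Z_j|),\qquad |Z_j'|+|Z_j''|\le Cm_j. \tag{8}
$$

Set $E=\sum_j|Z_j|m_j$. By Cauchy–Schwarz, $E\le\tau+\sqrt\tau\,|\partial\psi|_\omega$.

For a real symmetric 2-tensor field $W$, define the number

$$
\mathcal DW=\operatorname{Re}\sum_j\Big[(\nabla^2_{Z_j,\bar Z_j}W+\nabla_{b_j}W)(\xi,\xi)+4(\nabla_{\bar Z_j}W)(Z_j',\xi)+2W(Z_j',\bar Z_j')\Big].
$$

We bound $\mathcal DU$ from above and from below.

*Upper bound.* The tensor $W=e^\psi g-U$ is nonnegative and $W(\xi,\xi)=0$. Hence $W(\xi,\cdot)=0$ at $p$. The real and imaginary parts of the $Z_j$ form a basis of $T_pM$, so there is a real vector field $V$ near $p$ with

$$
V(p)=\xi,\qquad \nabla_{Z_j}V=Z_j'\quad(1\le j\le n).
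$$

The function $W(V,V)$ has a local minimum at $p$. Expand $L(W(V,V))$ by the product rule. The terms containing $W(\xi,\cdot)$ vanish, and what remains is $\mathcal DW$. Thus $\mathcal DW\ge0$, that is,

$$
\mathcal DU\le\mathcal D(e^\psi g)=\lambda L\psi+\lambda\sum_j\Big[|Z_j\psi|^2+4\operatorname{Re}\big((\bar Z_j\psi)\,g(Z_j',\xi)\big)+2|Z_j'|^2\Big].
$$

By (8), the bracket equals $(1-2+1)|Z_j\psi|^2+O(|Z_j|m_j)$. This cancellation is the reason for the choice (7). It gives

$$
\mathcal DU\le\lambda L\psi+C\lambda E. \tag{9}
$$

*Lower bound.* For small $s$, let $H(s)$ be the positive Hermitian matrix with entries $\omega[Z_j(s),Z_k(s)]$, so that $H(0)=I$. The complex linear map $Z\mapsto Z-s(Z\psi)\zeta$ has determinant $1-s\,\zeta\psi$, and $P_s$ is $\omega_0$-unitary. Therefore

$$
\log\det H(s)=F(\gamma(s))-F(p)+\log|1-s\,\zeta\psi|^2 .
$$

We have $\operatorname{tr}H-n\ge\log\det H$, with equality at $s=0$. Comparing second derivatives there gives

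$$
(\operatorname{tr}H)''\ge\nabla^2F(\xi,\xi)-2\operatorname{Re}\big((\zeta\psi)^2\big)\ge\nabla^2F(\xi,\xi)-|\nabla\psi|^2. \tag{10}
$$

To compute the left side, fix $j$ and drop it from the notation. By (3), the corresponding diagonal entry of $H$ is

$$
\chi[Z,Z]+U(Z,\bar Z)+du(\beta),\qquad \beta(s)=b\big(Z(s),\bar Z(s)\big).
$$

Here $\beta(0)=b_j=O(|Z|^2)$, and (8) gives $|\beta'|\le C|Z|m$ and $|\beta''|\le Cm^2$. Since $\gamma$ is a geodesic,

$$
\begin{aligned}
(\chi[Z,Z])''&=O(m^2),\\
(U(Z,\bar Z))''&=(\nabla^2_{\xi,\xi}U)(Z,\bar Z)+4\operatorname{Re}(\nabla_\xi U)(Z',\bar Z)+2U(Z',\bar Z')+\underbrace{2\operatorname{Re}U(Z'',\bar Z)}_{O(\lambda|Z|m)},\\
(du(\beta))''&=(\nabla_\xi U)(\xi,\beta)+\underbrace{2U(\xi,\beta')}_{O(\lambda|Z|m)}+\underbrace{du(\beta'')}_{O(\rho m^2)}.
\end{aligned}
$$

By (6), the four terms not marked as errors are the four terms in the $j$-th summand of $\mathcal DU$, up to $O(\lambda|Z|m)$. Summing over $j$,

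$$
(\operatorname{tr}H)''\le\mathcal DU+C\lambda E+C\rho\sum_jm_j^2. \tag{11}
$$

Finally, $\rho\sum_jm_j^2\le2\lambda\tau+2\rho|\partial\psi|_\omega^2$, because $\rho\le\lambda$. Combining (9), (10) and (11) and dividing by $\lambda$ gives (5). ∎

## 4. Proof of Theorem A

### Step 1. The scalar equation

Consider

$$
\dot u=F=\log\frac{\omega^n}{\omega_0^n},\qquad \omega=\alpha_t+i\partial\bar\partial u>0,\qquad u(0)=0. \tag{12}
$$

By (2), a solution of (12) gives a solution of (1). Conversely, if $\omega$ solves (1), put $u=\int_0^tF\,ds$. Then $\omega-\alpha_t-i\partial\bar\partial u$ vanishes initially and has zero time derivative by (2), so $u$ solves (12).

Equation (12) is strictly parabolic. The cone of positive forms is convex, so the difference of two solutions satisfies a linear parabolic equation and vanishes by the maximum principle. There is therefore a unique solution on a maximal interval $[0,T_*)$. Since $\alpha_t+i\partial\bar\partial u>0$, we have $T_*\le T$.

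Suppose that $T_*<T$. Choose a finite $S>T_*$ and a function $\phi$ with $\alpha_S+i\partial\bar\partial\phi>0$. For some $\delta>0$ and all $t\in[0,S]$,

$$
\hat\omega_t:=\alpha_t+\tfrac tS\,i\partial\bar\partial\phi=\big(1-\tfrac tS\big)\omega_0+\tfrac tS\big(\alpha_S+i\partial\bar\partial\phi\big)\ge\delta\omega_0 .
$$

From now on, constants may depend on $(M,J,g)$, $S$, $\phi$ and $S-T_*$, but not on $t<T_*$. Write $\Box=\partial_t-L$.

### Step 2. Zero order bounds

Put $w=u-t\phi/S$, so that $\omega=\hat\omega_t+i\partial\bar\partial w$. At a spatial maximum of $w$ we have $\omega\le\hat\omega_t$, so $\dot w\le C$. At a spatial minimum, similarly, $\dot w\ge-C$. Hence $|w|\le Ct$ and $|u|\le Ct$.

From $\Box u=\dot u-n+\operatorname{tr}_\omega\alpha_t$ and $\Box\dot u=-\operatorname{tr}_\omega\operatorname{Ric}^{1,1}(\omega_0)$ we get

$$
\Box(t\dot u-u-nt)=-\tau<0,\qquad
\Box\big((S-t)\dot u+u+nt-\phi\big)=\operatorname{tr}_\omega\hat\omega_S>0 .
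$$

The maximum principle gives $t\dot u\le u+nt\le Ct$ and $(S-t)\dot u\ge-C$. Thus $u$ and $F=\dot u$ are bounded.

It follows that $\Box w=\dot w-n+\operatorname{tr}_\omega\hat\omega_t\ge\delta\tau-C$. For suitable constants $N$ and $N'$, the function $v=w+Nt-N'$ therefore satisfies

$$
\Box v\ge\delta\tau,\qquad -C\le v\le0,\qquad |\nabla v-\nabla u|\le C. \tag{13}
$$

Put $G=|\partial v|_\omega^2$. The arithmetic–geometric mean inequality for the eigenvalues of $\omega_0+i\partial v\wedge\bar\partial v$ relative to $\omega$ gives

$$
\tau+G\ge n\Big(e^{-F}\big(1+\tfrac12|\nabla v|^2\big)\Big)^{1/n}\ge C^{-1}\rho^{2/n}. \tag{14}
$$

### Step 3. The gradient and the Hessian together

Let $C_0$ be a constant for which Lemma 1 holds with $\chi=\alpha_t$ for all $t\in[0,S]$. Fix $A\ge2$ with $A\delta\ge1+C_0+\frac12C_0^2$, and put $h=e^{-Av}$. Then $1\le h\le C$.

Fix $t_1\in(0,T_*)$, and set

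$$
K=\max_{M\times[0,t_1]}\rho,\qquad
\Lambda=\max\big\{e^{h}\,U(\xi,\xi):\ \xi\in TM,\ |\xi|=1,\ 0\le t\le t_1\big\}.
$$

Let $\Lambda$ be attained at $\xi\in T_pM$ at time $t_0$, and put $\lambda=U(\xi,\xi)$ there. We claim that

$$
\lambda\le CK^{2-1/n}. \tag{15}
$$

We may assume that $\lambda\ge\rho(p,t_0)$. Then $\Lambda>0$, and $t_0>0$ because $u(0)=0$. Put $\psi=\log\Lambda-h$. Then $U\le e^\psi g$ on $M\times[0,t_1]$, with equality on $\xi$ at $(p,t_0)$. Differentiating in time from the left gives

$$
\nabla^2F(\xi,\xi)=\dot U(\xi,\xi)\ge\lambda\dot\psi .
$$

So at $(p,t_0)$ the left side of (5) is at least

$$
\Box\psi=Ah\,\Box v+A^2hG\ge h\,(A\delta\tau+A^2G).
$$

Since $d\psi=Ah\,dv$, the right side of (5) is at most

$$
C_0\tau+C_0Ah\sqrt{\tau G}+C\,\frac{\rho G+\rho^2}{\lambda}
\le h\Big(\big(C_0+\tfrac12C_0^2\big)\tau+\tfrac12A^2G\Big)+C\,\frac{\rho G+\rho^2}{\lambda}.
$$

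By the choice of $A$, Lemma 1 yields

$$
\tau+G\le C\,\frac{\rho G+\rho^2}{\lambda}. \tag{16}
$$

Together with (14), this gives $\lambda\le C(\rho+\rho^{2-2/n})$, which proves (15).

Since $h$ is bounded, (15) and (4) give

$$
|\nabla^2u|\le CK^{2-1/n}\quad\text{on }M\times[0,t_1]. \tag{17}
$$

At each time, Taylor's formula along geodesics of any length $r>0$ gives

$$
\sup|\nabla u|\le\tfrac2r\sup|u|+\tfrac r2\sup|\nabla^2u|.
$$

Optimizing in $r$, we get $\sup|\nabla u|^2\le4\sup|u|\,\sup|\nabla^2u|$. With (17), this yields $K^2\le CK^{2-1/n}$, so $K\le C$. The constants do not depend on $t_1$, and hence

$$
|u|+|\dot u|+|\nabla u|+|\nabla^2u|\le C\quad\text{on }M\times[0,T_*). \tag{18}
$$

### Step 4. Continuation

By (18), $\omega\le C\omega_0$ and $\omega^n\ge C^{-1}\omega_0^n$. So $\kappa^{-1}\omega_0\le\omega\le\kappa\omega_0$ for a constant $\kappa$.

Cover $M$ by finitely many coordinate balls with smooth $\omega_0$-unitary frames $e_j$, and let $Q=(\omega[e_j,e_k])$. Then

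$$
\dot u=\log\det Q=\min_{\kappa^{-1}I\le a\le\kappa I}\big(\operatorname{tr}(aQ)-\log\det a-n\big),
$$

where $a$ ranges over Hermitian matrices and the minimum is attained at $a=Q^{-1}$. By (3), this is a uniformly parabolic Bellman equation whose coefficients are smooth, uniformly in $a$.

The Evans–Krylov estimate and (18) bound $u$ in $C^{2+\theta,1+\theta/2}$, uniformly on $M\times[T_*/4,T_*)$. Differentiating (12) and applying the Schauder estimates repeatedly then bounds all derivatives of $u$ on $M\times[T_*/2,T_*)$.

Thus $u$ extends smoothly to $t=T_*$, with $\omega(T_*)\ge\kappa^{-1}\omega_0$. Short time existence continues the solution beyond $T_*$, a contradiction. Therefore $T_*=T$. ∎

## 5. Supplement: the convergence theorem

The Chern–Ricci form depends only on the volume form, and every positive volume form is $\tilde\omega^n$ for some almost Hermitian metric $\tilde\omega$. Zheng's second theorem can therefore be stated as follows.

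**Theorem B** ([18, Theorem 1.2]). *Suppose that $\operatorname{Ric}^{1,1}(\tilde\omega)<0$ for some almost Hermitian metric $\tilde\omega$. Then for every $\omega_0$ the flow (1) exists for all time, and $\omega(t)/t$ converges smoothly to a metric $\omega_\infty$. This metric is independent of $\omega_0$ and satisfies $\operatorname{Ric}^{1,1}(\omega_\infty)=-\omega_\infty$.*

On an infinite interval the term $Nt$ in $v$ is unbounded. We replace it by a small gradient term in the test function.

**Proof.** Put $\eta=-\operatorname{Ric}^{1,1}(\tilde\omega)$ and write $\tilde\omega^n=e^f\omega_0^n$. By (2), $\alpha_t+t\,i\partial\bar\partial f=\omega_0+t\eta>0$. So $T=\infty$, and Theorem A gives a solution for all time.

Now let $\omega$ denote the rescaled metric $e^{-t}\omega(e^t-1)$, and define $F,L,\tau,\Box$ using it. It satisfies $\dot\omega=\eta+i\partial\bar\partial(F-f)-\omega$. Define $u$ by $\dot u=F-f-u$ and $u(0)=0$. Then, for some $\delta>0$,

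$$
\omega=\chi_t+i\partial\bar\partial u,\qquad \chi_t=\eta+e^{-t}(\omega_0-\eta)\ge\delta\omega_0 .
$$

All constants below are independent of time.

*Zero order bounds.* The maximum principle gives $|u|\le C(1-e^{-t})$. For $y=\dot u+u+nt$ we have

$$
\Box y=\operatorname{tr}_\omega\eta,\qquad \Box(e^t\dot u)=\operatorname{tr}_\omega(\eta-\omega_0).
$$

Choose $B>0$ with $B\eta\ge\omega_0$. Then $\Box(e^t\dot u-y)\le0\le\Box(e^t\dot u+By)$. Hence $(e^t-1)\dot u\le Ct$ and $(e^t+B)\dot u\ge-C(1+t)$, so

$$
|\dot u|\le C(1+t)e^{-t}. \tag{19}
$$

In particular $F$ is bounded, and so $\tau\ge C^{-1}$. For a large constant $N'$, the function $v=u-N'$ satisfies $-C\le v\le0$, $\Box v\ge\delta\tau-C$ and (14).

*The gradient term.* Put $q=|\nabla u|^2$ and $\Sigma=\sum_j|U(Z_j,\cdot)|^2$. Then

$$
Lq=2\Sigma+2\sum_j\big[(\nabla_{Z_j}U)(\bar Z_j,\nabla u)+U(b_j,\nabla u)\big].
$$

Differentiating $\log\det(\omega[P_sZ_j,P_sZ_k])$ once along a geodesic with initial velocity $X$ gives

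$$
XF=\sum_j\big[(\nabla_XU)(Z_j,\bar Z_j)+U(X,b_j)\big]+O\big(|X|(\sqrt{\tau\Sigma}+\rho\tau)\big).
$$

Take $X=\nabla u$ and commute the third derivatives, at a cost of $O(\rho^2\tau)$. Since $\dot q=2X(F-f-u)$, we obtain

$$
\Box q\le-2\Sigma+C\rho\sqrt{\tau\Sigma}+C\rho^2\tau\le-\Sigma+C\rho^2\tau. \tag{20}
$$

*The Hessian bound.* Repeat Step 3 with $e^{h+z}$ in place of $e^h$, where $z=\varepsilon q/K^2\in[0,1]$. The constants $\varepsilon\in(0,1]$ and $A$ are chosen below. Now $\psi=\log\Lambda-h-z$, and we may again assume that $\lambda\ge\rho$ at the maximum point. There we have

$$
\nabla^2F(\xi,\xi)\ge\lambda\dot\psi-C,\qquad
|\partial z|_\omega^2\le\frac{4\varepsilon^2\Sigma}{K^2},\qquad
|\nabla z|^2\le C\lambda|\partial z|_\omega^2.
$$

The last inequality holds because $\omega\le C\lambda\omega_0$ by (3) and (4).

So the terms involving $z$ on the right of (5) total at most $C_1(\tau+\varepsilon^2\Sigma/K^2)$. By (20), $z$ adds at least $\varepsilon\Sigma/K^2-C_1\tau$ to $\Box\psi$. Here $C_1\ge1$ is independent of $A$ and $\varepsilon$. Take $\varepsilon=1/(2C_1)$, and take $A\ge2$ with $A\delta\ge1+C_0+\frac12C_0^2+2C_1$. In place of (16) we get

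$$
\tau+G+\frac{\varepsilon\Sigma}{2K^2}\le C_2\Big(1+\frac{\rho G+\rho^2}{\lambda}\Big).
$$

If $\rho G+\rho^2\ge\lambda$, then (16) holds and (15) follows as before. Otherwise $\tau\le C$ and $\Sigma\le CK^2$. The bounds on $\tau$ and $F$ then give $\omega\le C\omega_0$ at this point. Hence $\lambda^2\le C\Sigma\le CK^2$, and (15) holds again.

*Convergence.* The rest of Step 3 and the estimates of Step 4 now bound all derivatives of $u$, uniformly for $t\ge1$, and give $\omega\ge C^{-1}\omega_0$. By (19), $u$ converges uniformly, and hence smoothly, to a function $u_\infty$. It satisfies

$$
\omega_\infty:=\eta+i\partial\bar\partial u_\infty>0,\qquad \omega_\infty^n=e^{u_\infty}\tilde\omega^n .
$$

By (2), $\operatorname{Ric}^{1,1}(\omega_\infty)=-\omega_\infty$. The equation for $u_\infty$ does not involve $\omega_0$. It has at most one solution, as one sees at the maximum and minimum of the difference of two solutions. Undoing the rescaling completes the proof. ∎
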